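\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Avoiding and forcing long paths in permutations via nested strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The treewidth of a permutation, measured on its incidence graph, governs the running time of the standard algorithms for finding and counting it as a pattern. The usual way to show that a permutation class has large treewidth is to verify the \emph{long path property}. Jel\'inek, Opler, and Pek\'arek (2021) asked whether every class of unbounded treewidth has this property, and whether the property is also equivalent to treewidth $\Omega(\sqrt n)$ and to the NP-completeness of pattern matching.

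We answer these questions in the negative. For every $0<\alpha<1$ we construct a class without the long path property that has treewidth $\Theta(n^\alpha)$ and an NP-complete pattern matching problem. The range of $\alpha$ is best possible: every class without the property has treewidth $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. Both proofs use strips, as does the \emph{constraint-satisfaction} approach to pattern matching, but at all scales at once.

A positive answer would have given a route to classifying the counting problem. We obtain the classification by other means: counting patterns from a recursively enumerable class takes polynomial time if the class has bounded treewidth, and is \#W[1]-hard otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

A permutation of length $n$ is an ordering $\tau=(\tau(1),\dots,\tau(n))$ of $[n]=\{1,\dots,n\}$. It \emph{contains} a permutation $\pi$ if one of its subsequences, called an \emph{occurrence}, is ordered in the same way as $\pi$. If there is no occurrence, $\tau$ \emph{avoids} $\pi$. Thus $(3,6,1,4,2,5)$ contains $(2,3,1)$, by way of $(3,6,1)$, and avoids $(4,3,2,1)$. A \emph{permutation class} is a set of permutations that is closed downwards under containment. It is \emph{finitely based} if it is defined by avoiding finitely many permutations.

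Deciding whether a text $\tau$ contains a pattern $\pi$ is the \emph{Permutation Pattern Matching} problem (PPM), proved NP-complete by Bose, Buss, and Lubiw~\cite{BBL}. The counting version \#PPM asks for the number of occurrences. If the pattern must come from a fixed class $\cC$, while the text is arbitrary, one speaks of $\cC$-Pattern PPM and $\cC$-Pattern \#PPM.

Ahal and Rabinovich~\cite{AR} tied the complexity of PPM to the \emph{incidence graph} of $\pi$, which joins entries that are consecutive by position or by value. Berendsohn, Kozma, and Marx~\cite{BKM} recognized it as the constraint graph of a binary \emph{constraint satisfaction problem} (CSP). They solved both PPM and \#PPM in time $O(|\tau|^{\tw(\pi)+1})$, where $\tw(\pi)$ is the treewidth of this graph. One would therefore like to understand the function
\[
\tw_\cC(n)=\max\{\tw(\pi)\mid \pi\in\cC,\ |\pi|\le n\}.
\]

It was shown in~\cite{BKM} that permutations avoiding $(3,2,1)$ can have treewidth $\Omega(\sqrt n)$. Jel\'inek, Opler, and Pek\'arek~\cite{JOP20,JOP21} isolated the reason, which they named the \emph{long path property}. Informally, a class has this property if it admits arbitrarily long paths of boxes, each holding a monotone sequence that interleaves freely with the sequence in the next box. (The definition is in \S\,\ref{sec:prel}.) They compared four conditions:
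\begin{enumerate}
\item[(a)] $\cC$ has the long path property;
\item[(b)] $\tw_\cC$ is unbounded;
\item[(c)] $\tw_\cC(n)=\Omega(\sqrt n)$;
\item[(d)] $\cC$-Pattern PPM is NP-complete.
\end{enumerate}
Condition (a) always implies (c), and for monotone grid classes all four are equivalent, assuming $\mathrm{P}\ne\mathrm{NP}$. They left the general case open~\cite[\S\,1]{JOP21}.

\begin{question*}
Does every permutation class of unbounded treewidth have the long path property? Are \textup{(a)--(d)} equivalent for all permutation classes?
\end{question*}

A positive answer would be an analogue of the excluded grid theorem for permutations. It would also imply a jump from bounded treewidth to $\Omega(\sqrt n)$. Our first result, proved in \S\,\ref{sec:constr}, shows that instead every exponent between $0$ and $1$ occurs, and occurs without long paths.

\begin{theorem}\label{thm:main}
For every real $0<\alpha<1$ there is a permutation class $\cC$ without the long path property such that $\tw_\cC(n)=\Theta(n^\alpha)$. There is also a finitely based class without the long path property whose treewidth is $\Omega(n^\alpha)$.
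\end{theorem}

Our approach is related to an observation from~\cite{BKM}, where it is adapted from work of Cygan, Kowalik, and Soca\l{}a~\cite{CKS}: once the entries of a permutation are distributed into \emph{strips}, the constraints between different strips hold automatically. In~\cite{BKM} this is used once, to speed up an algorithm. We use it in \S\,\ref{sec:hard}, and we use strips as a structural tool, on both axes and at all scales.

After the constraints between strips are dropped, what remains is described by a bipartite graph, with the strips as vertices and the nonempty cells as edges. Merging strips gives a homomorphism between two such graphs. Conversely, a suitable sequence of homomorphisms can be turned into a permutation with nested strips. We build a butterfly network in this way, subdividing its edges as we go. A subdivided edge folds back onto the edge it came from, so a short path of cells collapses into a single strip a few scales higher. This excludes long paths. Subdivision costs entries but does not reduce treewidth, and its frequency determines $\alpha$.

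In \S\,\ref{sec:force} we show that such a polynomial cost cannot be avoided.

\begin{theorem}\label{thm:force}
If a permutation class $\cC$ does not have the long path property, then $\tw_\cC(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$ depending on $\cC$.
\end{theorem}

Thus treewidth $n^{1-o(1)}$ forces long paths, and no smaller exponent does.

\paragraph*{Finding patterns.}
The same construction separates (d) from the other three conditions.

\begin{theorem}\label{thm:np}
\textup{(i)} The classes of Theorem~\ref{thm:main} can be chosen so that $\cC$-Pattern PPM is NP-complete.

\textup{(ii)} There is a class $\cC$ of unbounded treewidth with $\tw_\cC(n)=O(\log^3 n)$. For this class, $\cC$-Pattern PPM can be solved in quasi-polynomial time.
\end{theorem}

Consequently, no two of (a)--(d) are equivalent. For the pair (b), (d) this assumes that NP is not contained in quasi-polynomial time. For the other five pairs it is unconditional. We leave open whether polynomial treewidth, with efficiently constructible witnesses, always makes $\cC$-Pattern PPM NP-hard.

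\paragraph*{Counting patterns.}
The lower bounds of~\cite{JOP21} for $\cC$-Pattern \#PPM require long paths. By Theorem~\ref{thm:main}, they cannot cover all classes of unbounded treewidth. In \S\,\ref{sec:hard} we give a reduction that does.

\begin{theorem}\label{thm:count}
Let $\cC$ be a recursively enumerable permutation class of unbounded treewidth. Then $\cC$-Pattern \#PPM, parameterized by the length of the pattern, is \textup{\#W[1]}-hard under Turing reductions.
\end{theorem}

Together with the algorithm of~\cite{BKM}, this is a dichotomy for recursively enumerable classes: unless $\mathrm{FPT}=\#\mathrm{W}[1]$, counting takes polynomial time exactly when the treewidth is bounded. None of our results uses the exponential-time hypothesis.

\paragraph*{Further related work.}
Unlike \#PPM, the decision problem is fixed-parameter tractable for all patterns~\cite{GM}. The hardness of approximate counting is studied by Opler~\cite{Opler}. Jel\'inek and Kyn\v{c}l~\cite{JK} classified $\cC$-Pattern PPM for classes defined by one avoided permutation. Treewidth of permutations also plays a role in monadic second-order model checking~\cite{JO}. Theorem~\ref{thm:count} parallels the dichotomies for counting homomorphisms~\cite{DJ} and subgraphs~\cite{CM}.

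For hereditary classes of graphs, constructions with many scales are known to defeat natural lists of obstructions to bounded width; see the power graphs of~\cite{LRZ} and the layered wheels of~\cite{ST}. For recent positive results on clique-width see~\cite{BOV,DMT}. Our alternation of doubling and subdividing resembles Laakso's construction of metric spaces of prescribed dimension~\cite{Laakso}. Butterfly networks and the routing argument that bounds their width are classical~\cite{Leighton}.

\section{Preliminaries}\label{sec:prel}

A \emph{point set} is a finite subset of the plane in which no two points share a coordinate. We identify a point set with the permutation that it represents. The \emph{incidence graph} $G_P$ of a point set $P$ has a \emph{horizontal} edge between any two points that are consecutive from left to right, and a \emph{vertical} edge between any two that are consecutive from bottom to top. We write $\tw(P)$ for its treewidth. By transitivity, a map from $P$ to another point set is an occurrence as soon as it preserves the horizontal order along horizontal edges and the vertical order along vertical edges. This is the CSP formulation of~\cite{BKM}.

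For $X\subseteq P$, let $\delta_P(X)$ be the number of edges of $G_P$ between $X$ and $P\setminus X$. The \emph{cutwidth} $\cw(P)$ is the least $c$ such that $P$ has an ordering in which every prefix $X$ satisfies $\delta_P(X)\le c$. It is an upper bound on $\tw(P)$. Since $G_P[X]$ is a subgraph of $G_X$, concatenating orderings gives
\begin{equation}\label{eq:cw}
\cw(P)\le \delta_P(X)+\max\{\cw(X),\ \cw(P\setminus X)\}.
\end{equation}

We use three standard facts about a graph $G$ of treewidth $w$.
\begin{enumerate}
\item[(T1)] For every $W\subseteq V(G)$, one can delete at most $w+1$ vertices so that each remaining component contains at most $|W|/2$ vertices of $W$; see~\cite{HW}.
\item[(T2)] There is a set $W$ of at least $w$ vertices such that any two disjoint subsets of $W$ of the same size $b$ are joined by $b$ vertex-disjoint paths~\cite{Reed,HW}.
\item[(T3)] If $F$ is planar and $w$ is large enough in terms of $F$, then $F$ is a minor of $G$~\cite{RS}. If, moreover, $F$ has maximum degree at most $3$, then $G$ contains a subdivision of $F$.
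\end{enumerate}

\paragraph*{Strips.}
A \emph{gridding} of $P$ is a finite set of axis-parallel lines that miss $P$. The vertical lines divide the plane into \emph{columns} and the horizontal lines divide it into \emph{rows}. Both are called \emph{strips}. A \emph{cell} is the intersection of a column and a row. The \emph{strip graph} of a set $X\subseteq P$ is the simple bipartite graph whose vertices are the strips that meet $X$ and whose edges are the cells that meet $X$. The order of points \emph{in a strip} is their horizontal order if the strip is a column, and their vertical order if it is a row.

\paragraph*{Long paths.}
Let $M$ be a matrix whose entries are ``increasing'', ``decreasing'', or ``empty''. The \emph{monotone grid class} $\Grid(M)$ consists of the point sets with a gridding in which the content of each cell is as prescribed by $M$. The \emph{cell graph} of $M$ has the nonempty entries as vertices. Two of them are adjacent if they share a row or column and no nonempty entry lies between them. A class has the \emph{long path property} if, for every $k$, it contains a monotone grid class whose cell graph is a path of length $k$~\cite{JOP21}.

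It is convenient to have finite witnesses. A \emph{$(k,t)$-ribbon} is a point set $A_1\cup\dots\cup A_k$ of size $kt$, where $A_i=\{a_{i,1},\dots,a_{i,t}\}$, that has a gridding with the following properties.
\begin{enumerate}
\item[(R1)] The strip graph is a path with $k$ edges, and $A_i$ lies in the cell that forms its $i$-th edge.
\item[(R2)] In each strip, the points appear sorted by their second index, in one direction or the other.
\end{enumerate}
Thus each $A_i$ is monotone, and $A_i$ interleaves with $A_{i+1}$ in their common strip. A ribbon contains ribbons with all smaller parameters. The next lemma is implicit in~\cite{JOP21}.

\begin{lemma}[Proof in Appendix~\ref{app:ribbon}]\label{lem:ribbon}
A class has the long path property if and only if it contains a $(k,t)$-ribbon for all $k$ and $t$.
\end{lemma}

\section{Permutations from nested strips}\label{sec:constr}

In this section we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:np}(ii).

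\paragraph*{The construction.}
We define graphs $H_0,H_1,\dots$, in which some leaves are marked as \emph{tips}. Every vertex of $H_{j+1}$ has a \emph{parent} in $H_j$. The graph $H_0$ is a single edge, one end of which is a tip. We obtain $H_{j+1}$ from $H_j$ by one of two steps.
\begin{itemize}
\item \emph{Trisection.} Replace each edge $uv$ by a path $u,v',u',v$. The parent of $u$ and $u'$ is $u$, and the parent of $v$ and $v'$ is $v$. The tips do not change.
\item \emph{Doubling.} Take two copies of $H_j$, the parent of a copied vertex being the original. For each tip $v$ of $H_j$, with neighbor $u$ and copies $v_0,v_1$, add three vertices with parent $u$: a common neighbor of $v_0$ and $v_1$, a leaf at $v_0$, and a leaf at $v_1$. The added leaves are the tips of $H_{j+1}$.
\end{itemize}
All these graphs are simple and have maximum degree at most $3$. The parent map is a graph homomorphism, so edges have parents as well. Every edge has between one and six children.

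Call one vertex of $H_0$ a column and the other a row, and let all vertices inherit the type of their parent. Every edge then joins a column to a row. Order the columns of $H_{j+1}$ according to their parents, breaking ties by a fixed rule, and do the same for the rows. Let $P_h$ be the point set with one point for each edge of $H_h$, placed in the corresponding cell. Within a column we sort the points by row, and within a row by column.

For $j\le h$, the descendants in $H_h$ of a vertex of $H_j$ are consecutive, so together they form one wider strip. These strips make up the \emph{level-$j$ gridding} of $P_h$, whose strip graph is $H_j$. For $p\in P_h$, we denote by $e_j(p)$ the edge of $H_j$ whose cell contains $p$.

It remains to choose the sequence of steps. Given $\alpha$, define $\rho>0$ by $2\cdot3^\rho=2^{1/\alpha}$. Let the $d$-th doubling be preceded by $s_d=\lfloor\rho d\rfloor$ trisections in total. Then any run of consecutive steps with $a$ doublings and $b$ trisections satisfies
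\begin{equation}\label{eq:balance}
|b-\rho a|\le\rho+1.
\end{equation}
Let $\cK_\rho$ be the class of all permutations contained in some $P_h$. Hidden constants in this section may depend on $\rho$.

\paragraph*{No long paths.}
By the \emph{distance} of two edges we mean their distance in the line graph. Taking parents never increases it. Across a trisection, it turns distance $d$ into distance at most $\lceil d/3\rceil$. Indeed, a shortest path that begins with one edge and ends with the other has $d$ inner vertices. At most $\lceil d/3\rceil$ of these existed before the trisection, and only there does the parent edge change.

\begin{lemma}\label{lem:noribbon}
There is a $t$ such that $\cK_\rho$ contains no $(5,t)$-ribbon.
\end{lemma}

\begin{proof}
By~\eqref{eq:balance}, there is a $g$ such that any $g$ consecutive steps include two trisections. Put $N=3\cdot7^4\cdot6^{g+1}$ and $t=N^5+1$. Suppose that $A_1,\dots,A_5\subseteq P_h$ form a $(5,t)$-ribbon. Let $n_i(j)$ be the number of level-$j$ cells that meet $A_i$.

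We first show that $n_i(j)\le7n_{i'}(j)$ whenever $|i-i'|=1$. By symmetry, assume that $A_i$ and $A_{i'}$ share a column of the ribbon. The set $A_{i'}$ meets $c\le n_{i'}(j)$ columns of level $j$, and these have at most $3c$ nonempty cells. The rest of the plane consists of at most $c+1$ vertical gaps without a point of $A_{i'}$. By (R2), each gap contains at most two points of $A_i$. Hence $n_i(j)\le3c+2(c+1)\le7c$.

We have $n_i(0)=1$ and $n_i(h)=t$. Let $j$ be the first level with $n_i(j)\ge4$ for all $i$. At level $j-1$, one of the five numbers is at most $3$, so all are at most $3\cdot7^4$. At level $j'=\min\{h,j+g\}$, all are therefore at most $N$. By the choice of $t$, there are indices $r\ne r'$ such that
\[
e_{j'}(a_{i,r})=e_{j'}(a_{i,r'})=:f_i\qquad\text{for all }i\in[5].
\]
This is impossible at level $h$, so $j'=j+g$.

The edges $f_i$ and $f_{i+1}$ have a common vertex. To see this, assume that $A_i$ and $A_{i+1}$ share a column of the ribbon, in which index $r$ comes to the left of $r'$. Then $a_{i,r}$ is left of $a_{i+1,r'}$, and $a_{i+1,r}$ is left of $a_{i,r'}$. So neither of the columns of $f_i$ and $f_{i+1}$ is to the right of the other, and they coincide.

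Thus $f_1,\dots,f_5$ have pairwise distance at most $4$. There are at least two trisections between levels $j$ and $j'$, so their ancestors in $H_j$ have pairwise distance at most $1$. As $H_j$ has no triangle, these ancestors share a vertex $v$. In other words, the level-$j$ strip $v$ meets all five sets.

By (R1), the sets $A_1,A_3,A_5$ lie in three different columns and three different rows of the ribbon. A strip that meets all three contains one of them entirely. For this set $A_i$ we get $n_i(j)\le\deg v\le3$, a contradiction.
\end{proof}

\paragraph*{Lower bound.}
Suppose that the first $h$ steps include $d$ doublings. By induction, $H_h$ has the following form. It has $2^d$ disjoint paths, the \emph{spines}, indexed by $\{0,1\}^d$; bit $i$ records the copy chosen in the $i$-th doubling. Each spine runs from a leaf, its \emph{root}, through $d$ \emph{branch vertices} to a tip. If two spines differ exactly in bit $i$, then their $i$-th branch vertices are joined by a path, called a \emph{link}.

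\begin{lemma}\label{lem:lower}
If the first $h$ steps include $d$ doublings, then $\tw(P_h)+1\ge2^d/8$.
\end{lemma}

\begin{proof}
For $x,y\in\{0,1\}^d$, define a route from the root of spine $x$ to the tip of spine $y$. It advances along the current spine, and crosses the link at the $i$-th branch vertex if $x_i\ne y_i$. The branch vertices divide each spine into $d+1$ segments, and each segment is used by exactly $2^d$ routes. A route through a branch vertex uses one of the two adjacent segments, and a route along a link visits both its ends. So every vertex is on at most $2^{d+1}$ routes.

Apply (T1) to the set of tips. The deleted vertices meet at least half of the routes from each root, that is, at least $4^d/2$ routes in total. Hence $\tw(H_h)+1\ge2^d/4$.

Finally, take a tree decomposition of $G_{P_h}$ and replace each point by its column and its row. The points of a strip induce a connected subgraph of $G_{P_h}$, so the result is a tree decomposition of $H_h$. Its bags are at most twice as large.
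\end{proof}

Let $m_d$ be the number of edges right after the $d$-th doubling, with $m_0=1$. Then $m_d=2\cdot3^{s_d-s_{d-1}}m_{d-1}+2^{d+1}$, which gives
\[
m_d=2^d3^{s_d}\Bigl(1+2\sum_{i=1}^d3^{-s_i}\Bigr)=\Theta(2^{d/\alpha}).
\]
Taking the largest $d$ with $m_d\le n$ in Lemma~\ref{lem:lower}, we obtain $\tw_{\cK_\rho}(n)=\Omega(n^\alpha)$.

\paragraph*{Upper bound.}
Deleting points creates new edges in the incidence graph, so we must treat arbitrary subsets of $P_h$. We choose a cut at a coarse level and improve it level by level.

\begin{lemma}\label{lem:upper}
Every $Q\subseteq P_h$ of size $n\ge10$ has a subset $X$ with $n/60\le|X|\le n/2$ and $\delta_Q(X)=O(n^\alpha)$.
\end{lemma}

\begin{proof}
The \emph{weight} of an edge of $H_i$ is the number of points of $Q$ in its cell. Let $j$ be the first level at which all weights are at most $n/10$, so $1\le j\le h$. Since edges have at most six children, some edge $e^*$ of $H_j$ has weight at least $n/60$. Color its ends red, and all other vertices of $H_j$ blue.

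Call an edge \emph{active} if it has positive weight and its ends have different colors. At most four edges of $H_j$ are active. For $i=j,\dots,h-1$, we color $H_{i+1}$ by giving each vertex the color of its parent, and then making the following change for each active edge $uv$ of $H_i$.
\begin{itemize}
\item In a trisection, choose a child of $uv$ of least weight. Recolor $u'$ and $v'$ so that this is the only child whose ends have different colors.
\item In a doubling, if $v$ is a tip, give the three vertices added for $v$ the color of $v$.
\end{itemize}
The recolored vertices are incident only to children of $uv$. Hence the children of a monochromatic edge keep its color, and every active edge is the child of an active edge.

A trisection does not increase the number of active edges, and divides their total weight by at least $3$. A doubling at most doubles their number, and does not increase their total weight. So if there are $a$ doublings and $b$ trisections between levels $j$ and $i$, then the number $z_i$ of active edges of $H_i$ satisfies
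\begin{equation}\label{eq:active}
z_i\le\min\{4\cdot2^a,\ n/3^b\}.
\end{equation}

Let $X$ consist of the points of $Q$ whose level-$h$ column is red. It contains the points in the cell of $e^*$, and is contained in the cells of $e^*$ and its at most four adjacent edges. Thus $n/60\le|X|\le n/2$.

Count the color changes along the sequence of columns and along the sequence of rows. At level $j$ there are at most four. Inheriting colors creates no new change, and each recolored vertex creates at most two. So at level $h$ there are at most $4+6\sum_{j\le i<h}z_i$ changes. A horizontal edge of $G_Q$ that leaves $X$ spans a color change of the columns. A vertical edge that leaves $X$ either spans a color change of the rows, or is incident to one of the $z_h$ points of $Q$ whose row and column differ in color. Each change is spanned by at most one edge of the relevant kind. Therefore
\begin{equation}\label{eq:cut}
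\delta_Q(X)\le4+6\sum_{i=j}^hz_i.
\end{equation}

By~\eqref{eq:balance}, each value of $a$ occurs at $O(1)$ levels, and there $z_i=O(\min\{2^a,n3^{-\rho a}\})$. The two terms are equal when $2^a=n^\alpha$. Summing a geometric series on each side gives $\delta_Q(X)=O(n^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:upper} and~\eqref{eq:cw} recursively. Each round multiplies the size by at most $59/60$, so members of $\cK_\rho$ of length $n$ have cutwidth $O(n^\alpha)$. With the lower bound, $\tw_{\cK_\rho}(n)=\Theta(n^\alpha)$. By Lemmas~\ref{lem:ribbon} and~\ref{lem:noribbon}, the class does not have the long path property.

For the second claim, take $t$ from Lemma~\ref{lem:noribbon} and consider the permutations that avoid all $(5,t)$-ribbons. This class is finitely based, contains $\cK_\rho$, and does not have the long path property.
\end{proof}

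\begin{proof}[Proof of Theorem~\ref{thm:np}(ii)]
Change the sequence of steps so that the $d$-th doubling is immediately preceded by $2^d$ trisections. Lemma~\ref{lem:lower} and the bounds~\eqref{eq:active} and~\eqref{eq:cut} hold for every sequence of steps. In particular, the treewidth is unbounded.

A run of steps with $a\ge2$ doublings now has $b\ge2^a$ trisections. By~\eqref{eq:active}, $z_i>0$ implies $b\le\log_3n$. So only $O(\log n)$ of the $z_i$ are nonzero, and each is $O(\log n)$. Thus $\delta_Q(X)=O(\log^2n)$, and~\eqref{eq:cw} gives cutwidth $O(\log^3n)$. An optimal tree decomposition of a pattern $\pi$ can be found in time $|\pi|^{O(\tw(\pi))}$~\cite{ACP}, after which the algorithm of~\cite{BKM} applies. Both take quasi-polynomial time.
\end{proof}

\section{Forcing long paths}\label{sec:force}

We now prove Theorem~\ref{thm:force}. Large treewidth provides many nearly disjoint walks in the incidence graph. We show that, in the absence of ribbons, most of them must be polynomially long.

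Let $\cC$ be a class without the long path property. By Lemma~\ref{lem:ribbon}, there is a $q\ge3$ such that $\cC$ contains no $(q,q)$-ribbon and misses some permutation of length $q$. Put $k=q^q$. Every connected graph with at least $k$ vertices contains a star with $q$ edges or a path with $q$ edges. All constants in this section depend only on $q$.

Fix $P\in\cC$. The \emph{length} of a walk in $G_P$ is the number of points it visits, counted with multiplicity. A \emph{bundle} is a family of walks such that
\begin{enumerate}
\item[(B1)] every point lies on at most $k$ of the walks, and
\item[(B2)] some gridding has $k$ parallel strips, each of which meets every walk of the family.
\end{enumerate}
A subfamily of a bundle is again a bundle.

\begin{lemma}\label{lem:split}
There is a constant $K\ge1$ with the following property. Every bundle of $b\ge K$ walks has at least $b/K$ members that can each be cut into two consecutive parts, so that the first parts form a bundle and the second parts form a bundle.
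\end{lemma}

\begin{proof}
We pass to a constant fraction of the walks a bounded number of times. By taking $K$ large, we may assume that all families that arise are sufficiently large.

Call a family of walks \emph{aligned} with a gridding if every horizontal edge it uses stays within a column, every vertical edge it uses stays within a row, and all its walks have the same strip graph $B$. In this case $B$ is connected. Each line of a gridding rules out at most one edge, and so, by (B1), at most $k$ walks. For a gridding with $O(1)$ lines there are $O(1)$ possible strip graphs. Thus, for such a gridding, every large subfamily of the bundle has an aligned subfamily of constant proportion.

Start with $k-1$ lines separating the strips of (B2), and pass to an aligned subfamily. Its graph $B$ has at least $k$ vertices. We show how to add one line and increase $|V(B)|$, while keeping a constant fraction of the walks.

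The \emph{hull} of a walk in a column is the smallest interval that contains the $x$-coordinates of its points in that column. Hulls in rows are defined with $y$-coordinates. Two walks \emph{overlap} if their hulls intersect in some strip of $B$. We claim that among any $t=q^{2^q}$ walks of the aligned family, two overlap.

Suppose not. Choose in $B$ a star or a path with $q$ edges. In each of its $q+1$ strips the $t$ hulls are disjoint, and so define a linear order of the walks. By the Erd\H{o}s--Szekeres theorem~\cite{ES}, applied $q$ times, there are $q$ walks on which all these orders agree up to reversal. Each of these walks has a point in each of the $q$ cells. In the case of a path, one such point for each walk and each cell gives a $(q,q)$-ribbon. In the case of a star, match the walks to the cells and pick one point for each matched pair. The walks determine the order of the picked points on one axis, and the cells determine it on the other. Varying the matching gives every permutation of length $q$. Both cases contradict the choice of $q$, which proves the claim.

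Let the family have $N$ walks. Averaging over its $t$-element subsets shows that $\Omega(N^2)$ pairs overlap. A constant fraction of them overlap in the same strip, say a column. Of two intersecting intervals, one contains the left end of the other. Hence there is a point $p$ in this column whose $x$-coordinate lies in the hulls of $\Omega(N)$ walks. At most $k$ of these walks visit $p$, and the others have points of the column on both sides of $p$. Add a vertical line immediately to the right of $p$. Each of the latter walks now meets one more strip than before. Keep these walks and pass again to an aligned subfamily.

After $3k$ such rounds, $B$ has at least $4k$ vertices. So we can choose $2k$ parallel strips that meet all remaining walks. Cut each walk right after the point at which it has first visited $k$ of these strips. The second part then visits the other $k$. For a constant fraction of the walks, the $k$ strips visited first are the same, and these walks are as required.
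\end{proof}

\begin{lemma}\label{lem:short}
A bundle in which every walk has length less than $2^j$ has at most $(2K)^j$ walks.
\end{lemma}

\begin{proof}
For $j=0$ the bundle is empty. Let $j\ge1$, and suppose that there are $b\ge K$ walks, as otherwise we are done. Each walk that is cut by Lemma~\ref{lem:split} has a part of length less than $2^{j-1}$. By induction, at most $(2K)^{j-1}$ first parts and at most $(2K)^{j-1}$ second parts are this short. Hence $b/K\le2(2K)^{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Let $P\in\cC$ have $n$ points, and assume that $b=\lfloor\tw(P)/k\rfloor\ge1$. Take $kb$ points of the set given by (T2), and divide them from left to right into $k$ groups of size $b$. Join each group to the next by $b$ disjoint paths. Concatenating these paths gives a bundle of $b$ walks, of total length at most $kn$.

At least $b/2$ of the walks have length at most $2kn/b$. Choose $j$ with $2kn/b<2^j\le4kn/b$, and put $c=\log_2(2K)$. Lemma~\ref{lem:short} gives $b/2\le(4kn/b)^c$. Thus $b=O(n^{c/(c+1)})$, and the theorem holds with $\varepsilon=1/(c+1)$.
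\end{proof}

\section{Hardness results}\label{sec:hard}

This section proves Theorem~\ref{thm:np}(i) and Theorem~\ref{thm:count}. Both reductions encode a CSP on the strip graph of the pattern, following the adjacency-matrix construction of~\cite{GM,BKM}.

A \emph{CSP on a graph $H$} has a variable for each vertex, with a finite ordered domain, and a set of allowed pairs of values for each edge. If $F$ is a minor of $H$ with given branch sets, then a CSP on $F$ translates into a CSP on $H$ with the same number of solutions. We require equality within each branch set, put each original constraint on one edge between the two branch sets, give unused vertices a one-element domain, and allow all pairs on the remaining edges.

Now let $H$ be the strip graph of a point set $P$ that has at most one point in each cell. We identify the points of $P$ with the edges of $H$. For each strip $v$, fix a linear order $<_v$ of the edges at $v$. A CSP on $H$ defines a point set $T$ as follows. Divide each strip $v$ into \emph{substrips} $(v,a)$, one for each value $a$, in increasing order. For each edge $e=uv$ and each allowed pair $(a,b)$, place a point of \emph{color} $e$ in the intersection of $(u,a)$ and $(v,b)$. Within a substrip of $v$, sort the points by color according to $<_v$, and arbitrarily within a color.

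The solutions of the CSP correspond to the choices of one point of each color that use only one substrip of each strip. The two reductions enforce this in different ways.

\paragraph*{CSP to PPM.}
Call a point set \emph{nearly increasing} if each of its points takes part in at most one inversion, that is, one decreasing pair. For a class $\cK$, let $\cK^+$ be the class of point sets $P\cup R\cup S$ such that, with respect to one horizontal and one vertical line, $P\in\cK$ lies in the lower left quadrant, $R$ in the upper left, and $S$ in the lower right, with $R$ and $S$ nearly increasing.

\begin{lemma}[Proof in Appendix~\ref{app:border}]\label{lem:border}
For such a point set, $\cw(P\cup R\cup S)=O(\cw(P)+1)$. If $t\ge3$ and $\cK$ contains no $(5,t)$-ribbon, then $\cK^+$ contains no $(19,t)$-ribbon.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}(i)]
Let $\cC=(\cK_\rho\cup\cK_{\lceil\rho\rceil})^+$. The second class is included because its sequence of steps is easy to compute, and its exponent is at most $\alpha$. By \S\,\ref{sec:constr} and Lemma~\ref{lem:border}, $\tw_\cC(n)=\Theta(n^\alpha)$, and for some $t$ the class $\cC$ contains no $(19,t)$-ribbon. (Padding with points of $R$ shows that the growth is the same if one maximizes over length exactly $n$, as in~\cite{JOP21}.) For the finitely based class, take all permutations that avoid the $(19,t)$-ribbons. This class contains $\cC$, so it suffices to prove hardness for $\cC$.

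We reduce from $3$-colorability of a graph with $2^r$ vertices. This is a CSP on $K_{2^r,2^r}$: each vertex has a copy on either side, the two copies must agree, and copies of adjacent vertices must differ. Let $H$ and $P$ be the graph and the point set of $\cK_{\lceil\rho\rceil}$ right after doubling number $2r$. They can be built in time $2^{O(r)}$. Cut each spine at an edge between its $r$-th and $(r+1)$-th branch vertices. The links connect all first halves that agree in the last $r$ bits, and all second halves that agree in the first $r$ bits. These components are the branch sets of a $K_{2^r,2^r}$ minor. We thus have an equivalent CSP on $H$. Build $T$ from it, with $<_v$ being the order of the points of $P$ in strip $v$.

The pattern is $P\cup R\cup S$. The set $R$ has a \emph{bracket} for each column: an inversion whose two points lie just left and just right of that column. Before, between, and after the brackets it has \emph{blocks} of $L$ points each. Apart from the brackets, $R$ has no inversions. The set $S$ is defined symmetrically for the rows, so the pattern is in $\cC$. The text $T\cup R'\cup S'$ has the same blocks between its strips, but has one bracket for each \emph{substrip}. Let $N$ be the number of text points outside the blocks, and set $L=3N+1$. (Brackets are used in~\cite{GM,BKM}, and long monotone anchors in~\cite{JK,JOP20}.)

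A solution of the CSP gives an occurrence: take all blocks, the brackets of the chosen substrips, and the corresponding points of $T$.

Conversely, consider an occurrence. Let $U,V,U',V'$ be the unions of the blocks of $R,S,R',S'$. Each is increasing, $U$ lies above and to the left of $V$, and $U'$ lies above and to the left of $V'$. The images of $U$ and $V$ have more than $N$ points, so each meets exactly one of $U'$ and $V'$. By their relative position, the image of $U$ meets $U'$ and the image of $V$ meets $V'$.

At most $N$ points of $U$ are mapped outside $U'$, and $|U|=|U'|$. So if the $m$-th point of $U$ is mapped to the $m'$-th point of $U'$, then $|m-m'|\le N$. Among the middle $N+1$ points of a block of $U$, one is therefore mapped into the corresponding block of $U'$. The same holds for $V$.

It follows that each point of $P$ is mapped to a point of $T$ in its own cell. It also follows that the bracket of a column $u$ is mapped to an inversion of $R'$ between the two blocks next to $u$, that is, to the bracket of a substrip $(u,a)$. All points of $P$ in column $u$ are then mapped into this substrip. Rows are symmetric, and we obtain a solution of the CSP.
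\end{proof}

\paragraph*{\#CSP to \#PPM.}
In an arbitrary class we cannot add brackets or blocks. We first show that a rich strip graph is always available, and then replace both gadgets by inclusion-exclusion.

\begin{lemma}\label{lem:minor}
Let $F$ be a planar graph. Every point set $P$ of sufficiently large treewidth has a gridding whose strip graph contains $F$ as a minor.
\end{lemma}

\begin{proof}
Every planar graph is a minor of a planar graph of maximum degree at most $3$, so assume that $F$ has this property. Obtain $F'$ by replacing each edge $ab$ with a gadget on four new vertices $s,s',z,z'$, with the edges $as$, $sz$, $sz'$, $zz'$, $zs'$, $z's'$, $s'b$. Then $F'$ is planar and has maximum degree at most $3$. Each of the three edges at $z$ lies on an $a$--$b$ path within the gadget.

Let $G'$ have two vertices $p_x,p_y$ for each $p\in P$, joined by an edge that we call a \emph{chord}. In addition, the vertices $p_x$ form a path in horizontal order, and the vertices $p_y$ form a path in vertical order. Contracting the chords gives $G_P$. So $G'$ has large treewidth, and by (T3) it contains a subdivision of $F'$.

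At the image of a vertex $z$, the subdivision uses all three edges of $G'$, one of which is a chord. In each gadget keep only an $a$--$b$ path through this chord. We obtain a subdivision of $F$ with a chosen chord on every subdivided edge. Deleting the chosen chords from it leaves disjoint trees, one for each vertex of $F$.

Draw a vertical line between horizontally consecutive points $p,p'$ unless the edge $p_xp'_x$ belongs to one of the trees. Draw horizontal lines in the same way. Each strip corresponds to a path within one tree, or to a single vertex outside the trees. The strip graph arises from $G'$ by contracting these paths, keeping only the chords, and merging parallel edges. The trees become disjoint connected subgraphs, which the chosen chords join according to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We reduce from counting the $k$-cliques of a graph $\Gamma$, which is \#W[1]-hard~\cite{FG}. We use its standard encoding as a CSP on the $k\times k$ grid graph. Variable $(i,j)$ takes as its value a pair $(a,b)$ of vertices of $\Gamma$, equal if $i=j$ and adjacent otherwise. Neighbors with the same $i$ must agree in $a$, and neighbors with the same $j$ must agree in $b$. There are $k!$ solutions for each $k$-clique.

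Enumerate $\cC$ until a member is found that has a gridding whose strip graph $H$ contains the $k\times k$ grid graph as a minor. By Lemma~\ref{lem:minor} the search ends, after a time that depends only on $k$. Keeping one point in each nonempty cell gives a pattern $\pi\in\cC$ with strip graph $H$. Translate the CSP to $H$.

Let $I$ consist of the horizontal edges of $G_\pi$ that stay within a column and the vertical edges that stay within a row. In each strip $v$, the corresponding edges form a path through the points of $v$. For $Z\subseteq I$, choose $<_v$ to disagree with the order of $\pi$ on exactly those edges of this path that are in $Z$. This is possible because every orientation of a path is acyclic. Let $T_Z$ be the point set built with these orders, and let $c_Z$ be the number of occurrences of $\pi$ in $T_Z$ that use every color. As in~\cite{BKM}, we compute $c_Z$ by inclusion-exclusion over the sets of colors, with $2^{|\pi|}$ calls to $\cC$-Pattern \#PPM.

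Consider a choice of one point of each color. It assigns to each $p\in\pi$ a value $a_v(p)$ for each of its two strips $v$. The possible choices do not depend on $Z$. The chosen set has as many points in each strip as $\pi$ does. So if it is an occurrence, then the matching preserves strips, and sends each $p$ to the point of color $p$.

Under this map, the constraints for edges of $G_\pi$ outside $I$ hold automatically. Let $pp'\in I$, with $p$ preceding $p'$ in strip $v$. Its constraint is $a_v(p)\le a_v(p')$ if $pp'\notin Z$, and $a_v(p)<a_v(p')$ if $pp'\in Z$. Multiplying the identity $\mathbf 1[a=a']=\mathbf 1[a\le a']-\mathbf 1[a<a']$ over all edges of $I$ shows that
\[
\sum_{Z\subseteq I}(-1)^{|Z|}\,c_Z
\]
counts the choices in which all values within each strip are equal. These are the solutions of the CSP. We have made at most $2^{3|\pi|}$ oracle calls, all with the pattern $\pi$ and with texts of length $|\pi|\cdot|V(\Gamma)|^{O(1)}$.
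\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ribbon}}\label{app:ribbon}

\begin{proof}
Suppose that $k$ nonempty entries of a matrix $M$ are the edges of a path in the bipartite graph of its rows and columns. Then $\Grid(M)$ contains a $(k,t)$-ribbon for every $t$. Indeed, direct the first strip of the path arbitrarily. Each entry, being increasing or decreasing, determines a direction for the next strip. Divide every strip into $t$ substrips, numbered along its direction, and place $a_{i,r}$ where the two $r$-th substrips of the $i$-th cell meet.

Let $\cC$ have the long path property. If $\cC$ contains all permutations, we are done. Otherwise it misses a permutation of some length $d$. Then every $M$ with $\Grid(M)\subseteq\cC$ has fewer than $d$ nonempty entries in each row and column. If the cell graph of $M$ is a path, the nonempty entries of each row or column form a subpath. So a sufficiently long path turns at least $k$ times, and $k$ successive turning entries are as in the previous paragraph.

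Conversely, a $(k,t)$-ribbon with $t\ge2$ defines a matrix $M$ whose cell graph is a path on $k$ vertices, and (R2) gives each strip a direction. We claim that the ribbon contains every $\pi\in\Grid(M)$ of length at most $t$. Order the points of $\pi$ in each strip along its direction. Two consecutive strips of the path induce the same order on their common cell, and each strip shares only one nonempty cell with all earlier strips. So these orders can be merged, one at a time, into a linear order of $\pi$. If the $r$-th point in this order lies in the $i$-th cell, map it to $a_{i,r}$. This preserves the strips and the order within each strip, which proves the claim.

For fixed $k$ there are finitely many such matrices. If $\cC$ contains $(k,t)$-ribbons for all $t$, then one matrix $M$ arises for infinitely many $t$, and $\Grid(M)\subseteq\cC$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:border}}\label{app:border}

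\begin{proof}
The horizontal and vertical orders of a nearly increasing set differ by disjoint swaps of neighbors. So if membership in a subset changes $c$ times along one order, it changes at most $3c$ times along the other. This settles the first claim when $P$ is empty.

Otherwise, take an optimal ordering of $P$. Attach each point of $R$ to the horizontally nearest point of $P$, and each point of $S$ to the vertically nearest one. After each $p\in P$, list its points of $R$ from left to right, and then its points of $S$ from bottom to top. Let $Y$ be a prefix of the resulting ordering. In the horizontal order of $P\cup R$, each $p$ forms an interval with its attached points. At most one of these intervals is split by $Y$, into $O(1)$ pieces. Hence membership in $Y$ changes $O(\cw(P)+1)$ times along this order, and therefore also along the vertical order of $R$. The same holds for the vertical order of $P\cup S$ and the horizontal order of $S$. These four orders account for all but at most two edges of the incidence graph.

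For the second claim, suppose that $P\cup R\cup S$ is a $(19,t)$-ribbon. It has $18$ inner strips, each shared by two sets $A_i$ and $A_{i+1}$. An inner row cannot lie entirely above the horizontal dividing line. Otherwise both sets are in $R$, and the highest point of the left one forms an inversion with at least $t-1\ge2$ points of the right one. Similarly, no inner column lies entirely to the right of the vertical dividing line. At most two inner strips contain a dividing line. Among the remaining strips, of which there are at least $16$, six are consecutive on the path. The five cells between them lie in the lower left quadrant, and give a $(5,t)$-ribbon in $P$.
\end{proof}

\end{document}
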